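\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\check\alpha}
\newcommand{\cd}{\check\delta}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On convex hulls of Coxeter group orbits\\ beyond the Tits cone}
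\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofmann and Neeb proved that every $v$ in the Tits cone of a linear Coxeter system satisfies $\cW v\subseteq v-C_v$, where $C_v$ is generated by the coroots $\ca$ with $\alpha(v)>0$. We prove a convexity theorem with no hypothesis on $v$: the cone generated by $v-\cW v$ is always the sum of $C_v$ and its own largest linear subspace. Hence the inclusion holds whenever $v$ is an extreme point of the convex hull of its orbit. For irreducible groups that are neither finite nor affine, we find the exact range of non-vacuous validity of the inclusion, of its closed form, and of the formula $\conv(\cW v)=\bigcap_w w(v-C_v)$. We also answer the two problems posed by Hofmann and Neeb. Neither symmetrizability nor linear independence of the simple roots or coroots is assumed.
\end{abstract}

\section*{Introduction}

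A linear Coxeter system (\cite{Vin71}) realizes a Coxeter group $\cW$ on a finite-dimensional real vector space $V$ by the reflections in the walls of a polyhedral cone $K$. The translates of $K$ fill the \emph{Tits cone} $T$. Write the reflections of $\cW$ as $r_\alpha(v)=v-\alpha(v)\ca$, let $L$ be the span of the coroots $\ca$, and put $\co(v):=\conv(\cW v)$. Motivated by unitary representation theory, Hofmann and Neeb \cite{HN14} proved that
\begin{equation}\label{eq:HN}
\cW v\subseteq v-C_v,\qquad\text{where}\quad C_v:=\cone\{\ca:\alpha(v)>0\},
\end{equation}
holds for all $v\in T$. To see whether a linear functional is maximal on $\cW v$ at $v$, it thus suffices to test reflections. They also showed in rank two that \eqref{eq:HN} can fail outside $T$. The purpose of this paper is to find out what is true for an arbitrary $v$.

Our main result (Theorem~\ref{thm:main}) is the identity
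\begin{equation}\label{eq:main}
D_v=C_v+(D_v\cap-D_v)\quad\text{for all }v\in V,\qquad\text{where}\quad D_v:=\cone(v-\cW v).
\end{equation}
It also holds in infinite rank and in the dual space. It implies \eqref{eq:HN} whenever $v$ is an extreme point of $\co(v)$. If $\cW$ preserves a symmetric bilinear form that is positive on the coroots, as in the geometric representation, then this condition is also necessary.

The subspace in \eqref{eq:main} can be made explicit. Call $v$ \emph{exceptional} if it lies strictly between $g^{-1}v$ and $gv$ for some $g\in\cW$. Suppose that $\cW$ is irreducible and neither finite nor affine. We show that $\co(v)=v+L$ for $v\notin\pm\ol T$ (Theorem~\ref{thm:outside}). If $C_v=L$, then \eqref{eq:HN} is vacuous; this never happens on $\pm\ol T$, nor in the presence of a form as above. For all other $v$ we obtain (Theorem~\ref{thm:range})
\begin{align*}
\cW v\subseteq v-\ol{C_v}\quad&\Longleftrightarrow\quad v\in\pm\ol T,\\
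\cW v\subseteq v-C_v\quad&\Longleftrightarrow\quad v\in\pm\ol T\text{ and $v$ is not exceptional},\\
\co(v)=\bigcap\nolimits_{w\in\cW}w(v-C_v)\quad&\Longleftrightarrow\quad v\in\pm T.
\end{align*}
The first problem in \cite[\S2]{HN14} asks for which $v\in T$ the last equality holds. The answer is: for all of them, in every linear Coxeter system (Theorem~\ref{thm:equality}). The second problem there has a positive answer as well (Corollary~\ref{cor:HN}).

Much is known about orbits \emph{inside} the Tits cone. In the Kac--Moody setting their convex hulls were studied in \cite{Lo80}, \cite[Ch.~11]{Ka90}, \cite{LLM16} and \cite{ZK23}, and invariant subcones of $T$ for general linear Coxeter systems in \cite{Mo15}. Dhillon and Khare \cite[Thm.~2.5]{DK17} express the convex hull of the weights of a highest weight module as the intersection of its tangent cones when the highest weight is interior to the Tits cone. Neeb \cite[\S2.3]{Ne20} builds on \eqref{eq:HN} to describe closed convex hulls of orbits. Theorem~\ref{thm:equality} overlaps with these results, and we claim no novelty for it at interior points of $T$. We know of no earlier extension of \eqref{eq:HN} to the whole boundary of $T$, which is where the main difficulty lies. There the closest work is Dyer's study \cite{Dy19} of the closed imaginary cone, which assumes an invariant form, and Krammer's analysis \cite{Kr09} of elements of infinite order.

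\medskip
\noindent{\bf Structure of this paper:} Section~\ref{sec:1} collects basic facts and proves a relative form of \eqref{eq:HN}. Section~\ref{sec:2} treats orbits in $T$. Section~\ref{sec:3} deals with orbits outside $\pm\ol T$ and reduces boundary points to generic ones, which are analyzed in Section~\ref{sec:4}. The main theorems follow in Section~\ref{sec:5}.

\medskip
\noindent{\bf Notation:} We write $\cone(E)$ for the convex cone with $0$ generated by $E$, and $E^\star$ for the cone of linear functionals that are non-negative on $E$. We put $\pm E:=E\cup-E$. A convex cone $C$ is \emph{pointed} if $H(C):=C\cap-C$ is zero. The symbol $\Int$ denotes the interior relative to $L$ or to a translate of $L$, while $K^0$ and $T^0$ are interiors in $V$. A \emph{limit direction} of a sequence $(x_n)$ is a limit point of $(x_n/\|x_n\|)$.

\tableofcontents

\section{Linear Coxeter systems}\label{sec:1}

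In this section we fix the setting and introduce the elementary tools used throughout.

\subsection{Roots, types and free systems}

\begin{defn}
(a) \emph{Coxeter data} on a real vector space $V$ are families $(\alpha_s)_{s\in S}$ in $V^*$ and $(\ca_s)_{s\in S}$ in $V$ whose \emph{Cartan matrix} $a_{st}:=\alpha_s(\ca_t)$ satisfies $a_{ss}=2$ and, for $s\ne t$:
\begin{description}
\item[\rm(C1)] $a_{st}\le0$, and $a_{st}=0$ if and only if $a_{ts}=0$;
\item[\rm(C2)] $a_{st}a_{ts}\ge4$, or $a_{st}a_{ts}=4\cos^2(\pi/m)$ for an integer $m\geq 2$.
\end{description}
The group $\cW$ is generated by the maps $r_s(v)=v-\alpha_s(v)\ca_s$. The \emph{roots} are the functionals $\alpha=w\alpha_s$. They come with \emph{coroots} $\ca=w\ca_s$ and reflections $r_\alpha=wr_sw^{-1}$. We define $L$, $C_v$ and $D_v$ as in the introduction, and put
\[E_v:=\Span\{gv-v: g\in\cW,\ v\text{ lies strictly between }g^{-1}v\text{ and }gv\}.\]
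Then $C_v\subseteq D_v$ and $E_v\subseteq H(D_v)$. The point $v$ is exceptional if and only if $E_v\neq\{0\}$, and it is an extreme point of $\co(v)$ if and only if $D_v$ is pointed.

(b) The data form a \emph{linear Coxeter system} if $S$ and $\dim V$ are finite and $K:=\{v:\alpha_s(v)\ge0\text{ for all }s\}$ has interior points. This agrees with Vinberg's definition by \cite[\S1]{HN14}. The system is \emph{free} if both families are linearly independent. Exchanging them then gives a free system on $V^*$, the \emph{dual} one, whose Tits cone we denote by $\check T$.

(c) Distinct $s,t$ are \emph{adjacent} if $a_{st}\ne0$. Connectedness refers to this graph. A subset $I\subseteq S$ defines a subsystem on $V$, whose objects are written $\cW_I$, $T_I$, $L_I$ and so on. We put $C_I:=\cone\{\ca_s:s\in I\}$ and $\check C_I:=\cone\{\alpha_s:s\in I\}$. In a free system, $\supp$ refers to the bases $(\ca_s)$ and $(\alpha_s)$, and $x\le y$ means $y-x\in C_S$ (in $V^*$: $y-x\in\check C_S$).
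\end{defn}

\begin{rem}\label{rem:facts}
We use the following standard facts on linear Coxeter systems (\cite{Vin71}, \cite[\S1]{HN14}, \cite[Chs.~4--6]{Ka90}).
\begin{description}
\item[\rm(F1)] The $r_s$ are Coxeter generators of $\cW$, with length function $\ell$, and $wK^0\cap K^0=\emptyset$ for $w\ne1$. The set of roots is $\Delta=\Delta^+\mathbin{\dot\cup}-\Delta^+$, where $\alpha\in\check C_S$ and $\ca\in C_S$ for $\alpha\in\Delta^+$. The root $w\alpha_s$ is positive if and only if $\ell(wr_s)>\ell(w)$. The \emph{walls} $\ker\alpha$ correspond bijectively to the reflections, and exactly $\ell(w)$ walls separate $K^0$ from $wK^0$. We count walls rather than roots, since distinct positive roots can be proportional. The group $\cW_I$ preserves $\Delta^+\setminus\Delta_I$, where $\Delta_I:=\{\alpha:r_\alpha\in\cW_I\}$.

\item[\rm(F2)] $T=\cW K$ is a convex cone. It consists of those $v$ for which the positive roots with $\alpha(v)<0$ have only finitely many walls. Hence $T\subseteq T_I$, $T$ is the intersection of the $T_R$ over the components $R$ of $S$, and $T=V$ if $\cW$ is finite. The stabilizer of $v\in K$ is $\cW_I$ with $I=\{s:\alpha_s(v)=0\}$. In a free system, $\supp\alpha=\supp\ca$ is connected, and it lies in $I$ if and only if $\alpha\in\Delta_I$.

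\item[\rm(F3)] For connected $R\subseteq S$ there are combinations $\delta_R$ of the $\alpha_s$ and $\cd_R$ of the $\ca_s$, $s\in R$, with all coefficients positive, such that the numbers $\delta_R(\ca_t)$ and $\alpha_t(\cd_R)$, $t\in R$, are all positive, all zero, or all negative. Accordingly $R$ is of \emph{positive}, \emph{zero} or \emph{negative type}. The group $\cW_R$ is finite exactly for positive type. For the other two types, $\delta_R\le0$ on $C_S$, and $\delta_R(\ca_t)<0$ if $t\notin R$ is adjacent to $R$. The dual statements hold for $\cd_R$.

\item[\rm(F4)] If $R$ is of zero type, then $\cW_R=N\rtimes\cW_0$ is an affine Weyl group, with $\cW_0$ a finite standard parabolic subgroup and $N$ a lattice. The cone $T_R$ consists of $\{\delta_R>0\}$ and the fixed points of $\cW_R$. If $\delta_R(x)=0$, then $\tau\mapsto\tau x-x$ is a homomorphism $N\to\R\cd_R$. In a free system it is non-zero unless $\cW_R$ fixes $x$.
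\end{description}
We add two observations. First, $\Span(\cW v-v)$ is $\cW$-invariant. It contains $\ca_s$ if $\alpha_s(v)\ne0$, and with a simple coroot it contains all adjacent ones. Therefore
\begin{equation}\label{eq:span}
\Span(\cW v-v)=L\quad\text{if each component of $S$ contains an $s$ with }\alpha_s(v)\ne0.
\end{equation}
Second, if $y\in T$ is fixed by $\cW_J$, then the convex cone $T_J$ contains $\cW y$ and $\R y$, so that
\begin{equation}\label{eq:TJ}
\R y-D_y\subseteq T_J.
\end{equation}
\end{rem}

Passing to a free system is a familiar device (cf.\ \cite{Dy19,Mo15}). We need the following form of it.

\begin{lem}\label{lem:lift}
Consider Coxeter data with $S$ finite, and let $v\in V$. There are a free linear Coxeter system on a space $\tilde V$ with the same Cartan matrix, a point $\tilde v\in\tilde V$, and an affine surjection $\pi:\tilde v+\tilde L\to v+L$ with
\[\pi(\tilde v)=v,\qquad\alpha_s\circ\pi=\tilde\alpha_s,\qquad\pi\circ\tilde r_s=r_s\circ\pi.\]
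The linear part of $\pi$ maps $C_{\tilde v}$ onto $C_v$, $D_{\tilde v}$ onto $D_v$, and $E_{\tilde v}$ into $E_v$. For a linear Coxeter system, $v$ lies in $T$, $-T$, $\ol T$ or $-\ol T$ if and only if $\tilde v$ lies in the corresponding subset of $\tilde V$.
\end{lem}

\begin{proof}
On $\tilde V:=\R^S\times\R^S$ take the coroots $(e_s,0)$ and the roots $\tilde\alpha_s(x,p):=\sum_ta_{st}x_t+p_s$. Put $\tilde v:=(0,(\alpha_s(v))_s)$ and $\pi(\tilde v+(x,0)):=v+\sum_sx_s\ca_s$. The three identities are immediate and imply the statement on the cones. By (F2), membership in $T$ depends only on the Cartan matrix and the numbers $\alpha_s(v)$. Finally, for a fixed $\rho\in K^0$ we have $v\in\ol T$ if and only if $v+\eps\rho\in T$ for all $\eps>0$, and $\tilde\rho$ is interior to the chamber of $\tilde V$.
\end{proof}

\subsection{Chains of reflections}

From now until Section~\ref{sec:5} we work with linear Coxeter systems.

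\begin{defn}
An \emph{ascent} of $v$ is a finite or infinite sequence $v_0=v$, $v_n=r_{s_n}v_{n-1}$, with $\alpha_{s_n}(v_{n-1})<0$. This is a play of the numbers game (\cite{Mz90}). We write $g_n:=r_{s_1}\cdots r_{s_n}$ and $\beta_n:=g_{n-1}\alpha_{s_n}$, so that
\[v_n=g_n^{-1}v=v_{n-1}+|\beta_n(v)|\,\ca_{s_n}.\]
By induction from (F1), $\ell(g_n)=n$, and $\beta_1,\dots,\beta_n$ are, up to positive factors, the positive roots made negative by $g_n^{-1}$. By (F2), $v\in T$ if and only if $v$ has no infinite ascent. In that case every maximal ascent ends in $K$.
\end{defn}

For $I\subseteq S$ put $C^I:=\cone\{\ca:\alpha\in\Delta^+\setminus\Delta_I\}$. If $y\in K$ has stabilizer $\cW_I$, then $C^I=C_y$. In a free system such a $y$ exists for every $I$.

\begin{lem}\label{lem:chain}
Suppose that $\alpha(v)\ge0$ for all $\alpha\in\Delta^+\setminus\Delta_I$. For every $x\in\cW v$ there is a sequence $x=x_0,x_1,\dots,x_k$ with $x_k\in\cW_Iv$ and
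\[x_j=r_{\gamma_j}x_{j-1},\qquad\gamma_j\in\Delta^+\setminus\Delta_I,\qquad\gamma_j(x_{j-1})\le0.\]
In particular, $\cW v\subseteq\cW_Iv-C^I$.
\end{lem}

\begin{proof}
Write $x=awbv$ with $a,b\in\cW_I$ and $w$ shortest in its double coset. We use induction on $\ell(w)$. If $w\neq1$, choose $s$ with $\ell(r_sw)<\ell(w)$. Then $s\notin I$. The root $\beta:=-w^{-1}\alpha_s$ is positive and $w\beta$ is negative. As $w$ is shortest in $w\cW_I$, it keeps the positive roots of $\Delta_I$ positive, so $\beta\notin\Delta_I$. For $\gamma:=a\alpha_s\in\Delta^+\setminus\Delta_I$ we get $\gamma(x)=-(b^{-1}\beta)(v)\le0$. The induction hypothesis applies to $r_\gamma x=a(r_sw)bv$.
\end{proof}

Part (i) below is the theorem of \cite{HN14}. Part (ii) answers the second problem of \cite[\S2]{HN14}. Here $\cW_v$ and $\cW_\lambda$ denote stabilizers.

\begin{cor}\label{cor:HN}
Let $v\in T$.
\begin{description}
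\item[\rm(i)] $\cW v\subseteq v-C_v$.
\item[\rm(ii)] If $\lambda\in C_v^\star$ and $\lambda(gv)=\lambda(v)$, then $gv\in\cW_\lambda v$ and $g^{-1}\lambda\in\cW_v\lambda$.
\end{description}
\end{cor}

\begin{proof}
We may assume that $v\in K$. Lemma~\ref{lem:chain} with $\cW_I=\cW_v$ gives (i). In (ii), $\lambda$ increases weakly along the chain from $gv$ to $v$, so it is constant there. Each step therefore has $x_j=x_{j-1}$ or $\lambda(\check\gamma_j)=0$. Hence $gv=hv$ with $h\in\cW_\lambda$, and $g^{-1}\lambda=g^{-1}h\lambda$ with $g^{-1}h\in\cW_v$.
\end{proof}

\section{Convex hulls of orbits in the Tits cone}\label{sec:2}

The following lemma is a real version of \cite[Prop.~11.2]{Ka90}, and its proof adapts the argument given there (cf.\ also \cite{Lo80,LLM16}).

\begin{lem}\label{lem:hull}
In a free system let $v,x\in K$ with $x\le v$. If each component of $\supp(v-x)$ contains an $s$ with $\alpha_s(v)>0$, then $x\in\co(v)$.
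\end{lem}

\begin{proof}
Passing to a subsystem, we may assume that $\supp(v-x)=S$. We first note:
\begin{itemize}
\item[$(*)$] If $y\in v-\Int C_S$ and $R$ is connected with $\alpha_s(y)\le0$ for all $s\in R$, then $R$ is of positive type.
\end{itemize}
Indeed, otherwise $0\ge\delta_R(y)=\delta_R(v)+\delta_R(y-v)$ is a sum of two non-negative terms. The second vanishes only if $R$ is a component of $S$, and then the first is positive.

By \eqref{eq:span} and Corollary~\ref{cor:HN}, $P:=\co(v)$ has interior points in $v+L$, and they lie in $v-\Int C_S$. Choose such a point $y_0$ so close to $v$ that $x\le y_0$. Let $y$ be a minimal element of the compact set $\{y\in\ol P:x\le y\le y_0\}$. Suppose that $y\ne x$, and let $R$ be a component of $\supp(y-x)$. For $s\in R$ we have $\alpha_s(y)\le0$, as otherwise we could move $y$ slightly towards $r_sy$. By $(*)$, $R$ is of positive type, so $\delta_R(y-x)>0$. This contradicts $\delta_R(y)\le0\le\delta_R(x)$. Hence $x\in\ol P$, and the same holds for every point of $K\cap(v-\Int C_S)$.

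By $(*)$ for $y=x$, the stabilizer $\cW_x$ is finite. So every point of $v+L$ near $x$ is $\cW_x$-conjugate to a point of $K\cap(v-\Int C_S)$. Therefore $x\in\Int\ol P\subseteq P$.
\end{proof}

\begin{thm}\label{thm:equality}
For every linear Coxeter system and every $v\in T$,
\[\co(v)=\bigcap_{w\in\cW}w(v-C_v).\]
\end{thm}

\begin{proof}
We may assume that $v\in K$. One inclusion is Corollary~\ref{cor:HN}. For the other, let $\cW x\subseteq v-C_v$ and put $I:=\{s:\alpha_s(v)=0\}$. By \eqref{eq:TJ},
\begin{equation}\label{eq:xTJ}
\cW x\subseteq T_J\quad\text{for all }J\subseteq I.
\end{equation}

We claim that $x\in T_Q$ for each component $Q$ of $S$. This is clear for positive type. For zero type we have $\delta_Q(x)=\delta_Q(v)\ge0$. If this number is positive we use (F4). Otherwise $Q\subseteq I$, and we use \eqref{eq:xTJ}.

Let $Q$ be of negative type, and suppose that $x$ has an infinite ascent $(x_n)$ with letters in $Q$. Each step lowers $\delta_Q$ by at least a fixed multiple of its length, and $\delta_Q(x_n)\ge\delta_Q(v)$ because $x_n\in v-C_S$. So the step lengths are summable and $x_n$ converges. Let $J$ be the set of letters that occur infinitely often. Then $\alpha_s(x_n)\to0$ for $s\in J$. For a component $R$ of $J$, the letters from $R$ in a tail of the sequence form an infinite ascent, so $R$ is not of positive type. Thus $0\le\delta_R(v)\le\delta_R(x_n)\to0$, which gives $R\subseteq I$. Hence $J\subseteq I$, and the tail contradicts \eqref{eq:xTJ}. This proves the claim.

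So $x\in T$, and we may assume that $x\in K$. Write $v-x=\sum_ic_i\check\gamma_i$ with $c_i>0$ and $\gamma_i(v)>0$. In the free system of Lemma~\ref{lem:lift}, subtract the corresponding sum from $\tilde v$. This gives a point $\tilde x$ of the fundamental chamber with $\pi(\tilde x)=x$. Each component of $\supp(\tilde v-\tilde x)$ contains the support of a root that is positive on $\tilde v$. Lemma~\ref{lem:hull} yields $\tilde x\in\co(\tilde v)$, and hence $x\in\co(v)$.
\end{proof}

\section{The closed Tits cone and its complement}\label{sec:3}

In this section and the next, the system is free and $S$ is connected of negative type, unless stated otherwise. All results then also apply to the dual system. We write $\delta:=\delta_S$ and $\cd:=\cd_S$. Thus $-\cd\in K^0$, and $-\delta$ is comparable to a norm on $C_S$. Consider the closed, pointed, $\cW$-invariant cones
\[Z:=\{x\in V:\cW x\subseteq C_S\}\subseteq L,\qquad\check Z:=\{\zeta\in V^*:\cW\zeta\subseteq\check C_S\}=T^\star.\]

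\subsection{Orbits outside the closed Tits cone}

Parts (ii) and (iv) of the next lemma are versions of \cite[Prop.~5.8]{Ka90} and \cite[Thm.~7.6]{Dy19}. We include proofs in the present generality.

\begin{lem}\label{lem:Z}
\begin{description}
\item[\rm(i)] We have $\cd\in\Int Z$. For $p\in\Int Z$ there is an $M$ such that $\|h\|\le M\|hp\|$ for all linear maps $h:L\to L$ with $hZ\subseteq Z$. Moreover, $\|wp\|\to\infty$ as $\ell(w)\to\infty$.
\item[\rm(ii)] $v\in\ol T$ if and only if $\delta\ge0$ on $\cW v$. In particular, $-Z\subseteq\ol T$, and $\zeta(x)\le0$ for $\zeta\in\check Z$ and $x\in Z$.
\item[\rm(iii)] For $v\in\ol T$, the set $\ol{\cW v}$ has a greatest element $v^+$. It lies in $K$, and $v$ has finite ascents that end arbitrarily close to $v^+$.
\item[\rm(iv)] Every non-zero closed $\cW$-invariant convex cone $Y\subseteq C_S$ contains $\cd$.
\end{description}
\end{lem}

\begin{proof}
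(i) A point $x\in L$ near $\cd$ lies in $C_S\cap-K$, so $wx\ge x\ge0$ by Corollary~\ref{cor:HN}. For a suitable $\eps>0$ we have $p\pm\eps x\in Z$ for all unit vectors $x\in L$. Then $-hp\le\eps hx\le hp$, which bounds $h$. If $w_np$ were bounded for distinct $w_n$, a subsequence of $w_n|_L$ would converge, and the limit would be invertible since $|\det w_n|_L|=1$. Then $w_n^{-1}w_{n+1}\cd\to\cd\in-K^0$, contradicting (F1).

(ii) For $v\in K$ we have $wv\le v$, so $\delta(wv)\ge\delta(v)\ge0$. Hence $\delta\geq0$ on $\ol T$. Conversely, let $\delta\ge0$ on $\cW v$. Along an ascent of $v-\eps\cd$, the numbers $\delta(g_n^{-1}v)-\eps\delta(g_n^{-1}\cd)$ decrease. So $g_n^{-1}\cd$ is bounded, and the ascent is finite by (i). Thus $v-\eps\cd\in T$ for all $\eps>0$.

(iii) Put $\rho:=-\cd$. A maximal ascent of $v+\eps\rho\in T$ ends in a point $g_\eps^{-1}(v+\eps\rho)\in K$. Positive roots are positive on $\rho$, so the same letters form an ascent of $v$. The points $g_\eps^{-1}v$ are bounded, because $g_\eps^{-1}v\ge v$ and $\delta(g_\eps^{-1}v)\ge0$. Let $v^+$ be a limit point for $\eps\to0$. For $w\in\cW$ we have
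\[w(v+\eps\rho)\le g_\eps^{-1}(v+\eps\rho)\le g_\eps^{-1}v+\eps\rho,\]
and hence $wv\le v^+$. So $v^+$ is the greatest element of $\ol{\cW v}$. Now $r_sv^+\le v^+$ gives $v^+\in K$.

(iv) No non-zero element of $C_S$ is fixed by $\cW$, so $Y$ spans $L$ by \eqref{eq:span}. Take $y\in\Int Y$. For small $\eps$ we have $y-\eps\cd\in Y\subseteq Z\subseteq-\ol T$, and therefore $-y\in T$. We may assume that $-y\in K$. For large $t$ we have $t\cd-y\in\Int C_S$, and Lemma~\ref{lem:hull} gives $-t\cd\in\co(-y)\subseteq-Y$.
\end{proof}

\begin{thm}\label{thm:outside}
Consider a linear Coxeter system, not necessarily free, with $S$ connected of negative type. If $v\notin\pm\ol T$, then $\co(v)=v+L$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lift} we may assume that the system is free. Suppose that $\co(v)$ misses $T^0$. By separation, the closed invariant cone $\{\eta\in T^\star:\eta\le0\text{ on }\cW v\}\subseteq\check C_S$ is non-zero. It contains $\delta$ by the dual of Lemma~\ref{lem:Z}(iv). Then $-v\in\ol T$ by Lemma~\ref{lem:Z}(ii), a contradiction.

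So $\co(v)$ contains a point $x\in K\cap T^0$, which is not fixed since $\delta(x)>0$. Let $B\subseteq L$ be a ball around $0$ with $\cd+B\subseteq\Int C_S\cap-K$. By Lemma~\ref{lem:hull}, $x-t(\cd+B)\subseteq\co(v)$ for all $t>0$. The same argument for $-v$ gives an $x'\in v+L$ with $x'+t(\cd+B)\subseteq\co(v)$ for all $t>0$. The midpoints of these two sets exhaust $v+L$.
\end{proof}

\subsection{Decomposition of boundary points}

\begin{defn}
An element $z\in Z$ is \emph{generic} if every element of $\cW z$ has support $S$ and $0\in\ol{\cW z}$. Generic elements of $\check Z$ are defined dually.
\end{defn}

\begin{prop}\label{prop:structure}
Let $v\in\ol T\setminus T$. After replacing $v$ by an element of its orbit, there are sets $\emptyset\ne J\subseteq I\subseteq S$ with the following properties.
\begin{description}
\item[\rm(i)] $\cW_I$ fixes $v^+$, and no element of $I\setminus J$ is adjacent to $J$.
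\item[\rm(ii)] Each component $R$ of $J$ is of negative type, and $v=v^+-\sum_Rz_R$, where $z_R\in L_R$ is generic for the subsystem $R$.
\item[\rm(iii)] $C^I\subseteq C_v$.
\item[\rm(iv)] If $\cW_Jz'\subseteq C_J$, then $x:=v^+-z'$ satisfies $\cW x\subseteq\cW_Jx-C^I$.
\end{description}
\end{prop}

\begin{proof}
Let $I_0:=\{s:\alpha_s(v^+)=0\}$. An ascent of $u\in\cW v$ stays in the order interval from $u$ to $v^+$. If $u$ is close to $v^+$, then the $\alpha_s$ with $s\notin I_0$ are positive on this interval, so only letters from $I_0$ occur. By Lemma~\ref{lem:Z}(iii), $\supp(v^+-u)\subseteq I_0$.

Among the $u\in\cW v$ with this property, choose one for which $J:=\supp(v^+-u)$ is minimal, and call it $v$. Put $z:=v^+-v$. Then $J\ne\emptyset$ since $v\notin T$. For $w\in\cW_J$, the element $wz=v^+-wv$ lies in $C_J$, and it has support $J$ by minimality. Ascents of $v$ use only letters from $J$, so $0\in\ol{\cW_Jz}$.

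Write $z=\sum_Rz_R$ with $z_R\in L_R$. The orbit $\cW_Rz_R$ lies in $C_R\setminus\{0\}$ and accumulates at $0$. It is therefore infinite, so $R$ is not of positive type. In zero type it would contain $z_R+\Z c\,\cd_R$ for some $c\ne0$ by (F4), which is impossible. This proves (ii). Let $I$ consist of $J$ and the elements of $I_0$ that are not adjacent to $J$. Then (i) holds.

Let $\alpha\in\Delta^+\setminus\Delta_J$. By \eqref{eq:TJ} for the dual system, $-\alpha\in\check T_J$. So some $\cW_J$-conjugate of $\alpha$ is non-positive on $C_J$. Hence $\alpha(z')\le0$ for $z'$ as in (iv), and $\alpha(x)\ge0$. Since $\cW_Ix=\cW_Jx$, assertion (iv) follows from Lemma~\ref{lem:chain}.

Suppose finally that such an $\alpha$ satisfies $\alpha(v)=0$. Then $\alpha(v^+)=0$, so $\supp\alpha\subseteq I_0$. Also $\alpha(z)=0$, and as all elements of $\cW_Jz$ have support $J$, this forces $\alpha|_{L_J}=0$. Evaluating $\alpha$ on the $\cd_R$ shows that no element of $\supp\alpha$ lies in $J$ or is adjacent to $J$. So $\alpha\in\Delta_I$, which proves (iii).
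\end{proof}

\begin{rem}\label{rem:reduce}
By (iv), for each $w\in\cW$ there are $w_R\in\cW_R$ with
\begin{equation}\label{eq:reduce}
v-wv\in\sum_R(w_Rz_R-z_R)+C^I.
\end{equation}
Since $\cW_R$ fixes $v+z_R$, the sets $C_{-z_R}$ and $E_{-z_R}$, formed in the subsystem $R$, are contained in $C_v$ and $E_v$, respectively.
\end{rem}

\section{Generic points of the boundary}\label{sec:4}

Let $z\in Z$ be generic. In view of \eqref{eq:reduce}, we have to compare $\cW z-z$ with $C_{-z}$. The plan is to show that, for non-affine $\cW$, all supporting functionals of $C_{-z}$ cut out the same face of $Z$, and then to study the stabilizer of this face.

We have $(-z)^+=0$. Concatenating the ascents from Lemma~\ref{lem:Z}(iii) gives an infinite ascent of $-z$ that converges to $0$. We call it a \emph{descent} of $z$. It satisfies $\beta_n(z)>0$ and $g_n^{-1}z\to0$. Every letter occurs infinitely often, because each $g_n^{-1}z$ has support $S$.

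\begin{lem}\label{lem:orth}
Let $z$ be generic.
\begin{description}
\item[\rm(i)] If $\lambda\in C_{-z}^\star\cap\ol{\check T}$, then $\zeta:=\lambda^+-\lambda$ lies in $\check Z$, is zero or generic, and satisfies $\lambda|_L=-\zeta|_L$ and $\zeta(z)=0$.
\item[\rm(ii)] Every non-zero $\zeta\in\check Z$ with $\zeta(z)=0$ is generic, and $\alpha(z)\zeta(\ca)\ge0$ for all $\alpha\in\Delta$.
\end{description}
\end{lem}

\begin{proof}
(i) Take a descent of $z$ and put $\lambda_n:=g_n^{-1}\lambda$. Then $\lambda_{n-1}(\ca_{s_n})=\lambda(\check\beta_n)\le0$. So $(\lambda_n)$ increases, and it is bounded by $\lambda^+$. Its limit $\lambda_\infty$ vanishes on $L$, because every letter occurs infinitely often. Now $\lambda^+-\lambda_\infty\in\check C_S$ is non-negative on $\cd$, hence zero. So $\lambda^+$ vanishes on $L$ and is fixed by $\cW$. It follows that $\zeta\in\check Z$, that $\zeta_n:=g_n^{-1}\zeta$ decreases to $0$, and that $\zeta(z)=\zeta_n(g_n^{-1}z)\to0$.

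Let $\zeta\ne0$. The supports of the $\zeta_n$ decrease, so they are eventually equal to some $Q\ne\emptyset$. If $Q\ne S$, choose $s\notin Q$ adjacent to $Q$. Then $\zeta_n(\ca_s)<0$ for all large $n$, whereas $\zeta_n(\ca_s)\ge0$ whenever $s_{n+1}=s$. Hence $\supp\zeta=S$. The same argument for $wz$ and $w\lambda$ gives $\supp(w\zeta)=S$.

(ii) By Lemma~\ref{lem:Z}(ii), $0\ge\zeta(r_\alpha z)=-\alpha(z)\zeta(\ca)$. So (i) applies to $\lambda:=-\zeta$. Here $\lambda^+\le0$ vanishes on $\cd$, and thus $\lambda^+=0$.
\end{proof}

\subsection{The non-affine case}

In this subsection $\cW$ is not an affine Coxeter group. We say that a root $\alpha$ \emph{dominates} a root $\gamma$ if $w\gamma$ is negative whenever $w\alpha$ is. We need four published results. They concern only the abstract Coxeter system, which is irreducible, infinite, non-affine and of finite rank.
\begin{description}
\item[\rm(X1)] Every infinite set of reflections contains two whose product has infinite order (\cite[Lemma~3]{NR03}).
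\item[\rm(X2)] For each $k$, only finitely many reflections $r_\alpha$, $\alpha\in\Delta^+$, have the property that the positive roots dominated by $\alpha$ have at most $k$ walls (\cite{Fu12}, extending \cite{BH93}).
\item[\rm(X3)] If $w$ lies in no proper parabolic subgroup, then $\langle w\rangle$ has finite index in the centralizer of $w$ (\cite[Cor.~6.3.10]{Kr09}).
\item[\rm(X4)] $\cW$ has no abelian subgroup of finite index (\cite{MV00}).
\end{description}

\begin{lem}\label{lem:walls}
A generic $z$ lies on only finitely many walls.
\end{lem}

\begin{proof}
Otherwise (X1) gives $\alpha,\beta\in\Delta^+$ with $\alpha(z)=\beta(z)=0$ such that $w:=r_\alpha r_\beta$ has infinite order.

Suppose that $w$ lies in a proper parabolic subgroup. Moving $z$ in its orbit, we may assume that $w\in\cW_Q$ with $Q\ne S$. The sequence $w^n\delta$ tends to infinity in $\check Z$, and $(w^n\delta)(z)=\delta(z)$. A limit direction $\eta$ therefore satisfies $\eta(z)=0$ and $\supp\eta\subseteq Q$. This contradicts Lemma~\ref{lem:orth}(ii). So (X3) applies to $w$.

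Take a descent of $z$. The roots $g_n^{-1}\alpha$ are positive, since $\alpha(z)=0$. Let $g_n^{-1}\alpha$ dominate a positive root $\gamma'$, and put $\gamma:=g_n\gamma'$. Then $\alpha$ dominates $\gamma$, so $\gamma\le0$ on $\{x\in\ol T:\alpha(x)<0\}$. The closure of this set contains $-z$, and hence $\gamma(z)\ge0$. If $\gamma$ were negative, then $-\gamma$ would be a positive multiple of some $\beta_i$, giving $\gamma(z)<0$. So $\gamma$ is a positive root dominated by $\alpha$. Such roots are made negative by $r_\alpha$, so they have at most $\ell(r_\alpha)$ walls.

By (X2), the reflections $g_n^{-1}r_\alpha g_n$ take only finitely many values. The same holds for $\beta$. As the $g_n$ are distinct, the centralizer of $\{r_\alpha,r_\beta\}$ is infinite. By (X3) it contains some $w^k\neq1$. This contradicts $r_\alpha w^kr_\alpha=w^{-k}$.
\end{proof}

Attach to $x\in Z$ and $\zeta\in\check Z$ the functions $\alpha\mapsto\sgn\alpha(x)$ and $\alpha\mapsto\sgn\zeta(\ca)$ on $\Delta$. We call two elements of $Z\cup\check Z$ equivalent, and write $\sim$, if their functions agree outside finitely many walls. For generic $z$ put
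\[G:=\{0\}\cup\{x\in Z:x\sim z\},\qquad\check G:=\{0\}\cup\{\zeta\in\check Z:\zeta\sim z\}.\]

\begin{lem}\label{lem:G}
We have $\check G\ne\{0\}$. All non-zero $x\in G$ and $\zeta\in\check G$ are generic, and they satisfy $G=Z\cap\ker\zeta$ and $\check G=\check Z\cap x^\perp$. If $w\in\cW$ maps a non-zero element of $G$ into $G$, or one of $\check G$ into $\check G$, then $wG=G$ and $w\check G=\check G$.
\end{lem}

\begin{proof}
Let $0\ne\zeta\in\check Z$. If $\zeta(z)=0$, then $\zeta\sim z$ by Lemma~\ref{lem:orth}(ii), together with Lemma~\ref{lem:walls} and its dual. Conversely, let $\zeta\sim z$. Along a descent of $z$ we have $\zeta(\check\beta_n)>0$ for large $n$. So $g_n^{-1}\zeta\in\check C_S$ eventually decreases and is bounded, and $\zeta(z)=(g_n^{-1}\zeta)(g_n^{-1}z)\to0$.

Thus $\check G=\check Z\cap z^\perp$, and its non-zero elements are generic. The dual argument gives $G=Z\cap\ker\zeta$ and shows that the non-zero $x\in G$ are generic. We may then replace $z$ by $x$. Every limit direction of $(g_n\delta)$ vanishes on $z$, so $\check G\neq\{0\}$. The last assertion holds because $\cW$ preserves the relation $\sim$.
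\end{proof}

The next lemma is of Perron--Frobenius type. For related results in the presence of an invariant form see \cite[\S6]{Kr09}. We use the fact that a linear map preserving a closed, pointed, generating cone has an eigenvector in that cone for its spectral radius (\cite{Bi67}).

\begin{lem}\label{lem:PF}
If $g\in\cW$ has infinite order and $gG=G$, then $G$ is a ray, and $g$ multiplies it by a factor different from $1$.
\end{lem}

\begin{proof}
Put $p:=\cd\in-K^0$.

{\bf Step 1:} \emph{The sequences $(g^np)_{n\ge0}$ and $(g^{-n}p)_{n\ge0}$ cannot both have a limit direction in $G$.}
We use Krammer's odd roots (\cite[\S5]{Kr09}). For a root $\gamma$ consider the sequence $(\sgn\gamma(g^kp))_{k\in\Z}$. Only finitely many walls separate $p$ from $gp$. So the sequence is constant except for finitely many $\langle g\rangle$-orbits of walls, and for an infinite orbit it changes sign only finitely often. A finite orbit, or an infinite one with equal signs at both ends, contains a bounded number of the walls separating $p$ from $g^np$. Since $\ell(g^n)$ is unbounded, some infinite orbit has opposite signs at the two ends. Limit directions $x_\pm$ of the two sequences then satisfy $\gamma(x_+)\gamma(x_-)\le0$ for infinitely many walls. By Lemma~\ref{lem:walls}, this is impossible for $x_\pm\in G$.

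Replacing $g$ by $g^{-1}$ if necessary, we may assume that $(g^{-n}p)_{n\ge0}$ has no limit direction in $G$. Choose $0\ne\zeta\in\check G$ with $\zeta\circ g=c\zeta$, $c>0$. As $G=Z\cap\ker\zeta$, the norm $\|g^{-n}p\|$ is at most a constant multiple of $|\zeta(g^{-n}p)|=c^{-n}|\zeta(p)|$. So $(c^ng^{-n}p)_{n\ge0}$ is bounded. A limit point $y\in Z$ of its Ces\`aro means satisfies $gy=cy$ and $\zeta(y)=\zeta(p)<0$. In particular, $y\notin G$.

{\bf Step 2:} \emph{$x+y\in\Int Z$ for all non-zero $x\in G$.}
Otherwise some $\lambda\in Z^\star$ with $\lambda|_L\ne0$ vanishes on $x$ and on $y$. It is non-negative on $\cW\cd$, so it lies in $\ol{\check T}$ by the dual of Lemma~\ref{lem:Z}(ii). From $\lambda(r_\alpha x)\ge0$ we get $\lambda\in C_{-x}^\star$. By Lemmas~\ref{lem:orth}(i) and \ref{lem:G}, $-\lambda$ agrees on $L$ with a non-zero element of $\check G$. Then $\lambda(y)=0$ gives $y\in G$, a contradiction.

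{\bf Step 3:} Let $\rho$ be the smallest modulus of an eigenvalue of $g$ on $U:=\Span G$, and choose $0\ne x_0\in G$ with $gx_0=\rho x_0$. By Lemma~\ref{lem:Z}(i), the maps $c^ng^{-n}|_L$, $n\ge0$, are bounded, so $\rho\ge c$. Hence
\[(g/\rho)^n(x_0+y)=x_0+(c/\rho)^ny\]
is bounded for $n\ge0$. By Step~2 and Lemma~\ref{lem:Z}(i), the maps $(g/\rho)^n|_L$, $n\ge0$, are bounded. As $g^n|_L$ is unbounded, $\rho>1$. As $c^ng^{-n}|_L$ is bounded and $|\det g|_L|=1$, we have $c\le1$. Thus $c<\rho$.

On $U$, the map $g/\rho$ has bounded positive powers and no eigenvalue of modulus less than $1$. So it is conjugate to an orthogonal map, and $(g/\rho)^{n_k}\to\mathrm{id}_U$ for some $n_k\to\infty$. Let $0\neq x\in G$ and $u\in U$. By Step~2, $x+y+\eps u\in Z$ for small $\eps>0$. Applying $(g/\rho)^{n_k}$ and passing to the limit, we obtain $x+\eps u\in Z\cap\ker\zeta=G$. So every non-zero point of the closed pointed cone $G$ is interior to it in $U$. Therefore $G$ is a ray, on which $g$ acts by $\rho\neq1$.
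\end{proof}

\begin{lem}\label{lem:dual}
If $z$ is generic, then $C_{-z}^\star\subseteq\ol{\check T}$.
\end{lem}

\begin{proof}
By the dual of Lemma~\ref{lem:Z}(ii), it suffices to show that $\cW\cd\subseteq\ol{C_{-z}}$. Let $\Lambda$ be the set of accumulation points of the pairs of rays $(\R_+\gamma,\R_+\check\gamma)$, $\gamma\in\Delta^+$. It is non-empty and compact. Each $w$ changes the sign of positive roots on only finitely many walls. So $\Lambda$ is $\cW$-invariant and consists of pairs $(\R_+\eta,\R_+\xi)$ with $\eta\in\check Z$ and $\xi\in Z$. Let $\Lambda_0\subseteq\Lambda$ be a minimal non-empty closed invariant subset, and let $O\subseteq\Lambda_0$ be defined by $\eta\notin\check G$.

For a pair in $O$ we have $\eta(z)<0$. So the approximating roots are positive on $-z$, and $\xi\in\ol{C_{-z}}$. If $O$ is dense in $\Lambda_0$, then $\ol{C_{-z}}$ contains the closed invariant cone generated by all second components from $\Lambda_0$. Lemma~\ref{lem:Z}(iv) then finishes the proof.

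Suppose that $O$ is not dense. By minimality and compactness, finitely many translates of the interior of $\Lambda_0\setminus O$ cover $\Lambda_0$. So all first components lie in $w_1\check G\cup\dots\cup w_k\check G$ for certain $w_i$. Every translate of $\check G$ contains one of these components, and hence equals some $w_i\check G$ by Lemma~\ref{lem:G}. The stabilizer of $G$ thus has finite index, and it contains an element of infinite order. By Lemma~\ref{lem:PF}, $G$ is a ray, so $\cW z$ lies on finitely many rays. These span $L$ by \eqref{eq:span}, and $\cW$ acts faithfully on $L$ because $-\cd\in K^0$. The subgroup of finite index that preserves each of the rays is therefore abelian. This contradicts (X4).
\end{proof}

\begin{prop}\label{prop:generic}
Let $z$ be generic. Then $x-z\in C_{-z}$ for all $x\in Z\setminus G$, and $\cW z-z\subseteq C_{-z}+E_{-z}$.
\end{prop}

\begin{proof}
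Let $x\in Z\setminus G$. If $x-z\notin C_{-z}$, then there is a $\lambda\in C_{-z}^\star$ with $\lambda|_L\ne0$ and $\lambda(x-z)\le0$. By Lemmas~\ref{lem:dual}, \ref{lem:orth}(i) and \ref{lem:G}, $\lambda|_L=-\zeta|_L$ with $0\ne\zeta\in\check G$. Then $\lambda(x-z)=-\zeta(x)>0$, a contradiction.

It remains to consider $w\in\cW$ with $wz\in G$, that is, with $wG=G$. If $w$ has infinite order, then $wz=\rho z$ with $0<\rho\neq1$ by Lemma~\ref{lem:PF}, so $wz-z\in E_{-z}$. If $w$ has finite order, then it lies in a finite parabolic subgroup (\cite[Ch.~V, \S4, Ex.~2]{Bo68}). The Tits cone of that subgroup is $V$, and Corollary~\ref{cor:HN} gives $wz-z\in C_{-z}$.
\end{proof}

\subsection{The affine case}

\begin{prop}\label{prop:affine}
Suppose that $S$ is of negative type and $\cW$ is affine. For generic $z$ we have $E_{-z}\ne\{0\}$ and $\cW z-z\subseteq C_{-z}+E_{-z}$.
\end{prop}

\begin{proof}
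If the Coxeter graph were a tree with finite labels, then rescaling the pairs $(\alpha_s,\ca_s)$ would produce the standard symmetric Cartan matrix, which is of zero type. So $\cW$ is of type $\tilde A_{n-1}$ with $n\ge2$. After rescaling, we can identify $L$ with $\R^n$ in such a way that
\[\ca_i=e_i-e_{i+1},\quad\alpha_i(x)=x_i-x_{i+1}\quad(1\le i<n),\qquad\ca_0=e_n-qe_1,\quad\alpha_0(x)=x_n-q^{-1}x_1,\]
for some $q>0$ with $q\ne1$. Indeed, these formulas realize all Cartan matrices of negative type for this Coxeter group, up to rescaling. Then $\cW$ acts on $L$ as the group generated by the permutation matrices and the matrices $\mathrm{diag}(q^{k_1},\dots,q^{k_n})$ with $k_i\in\Z$ and $\sum_ik_i=0$.

The function $|x_1\cdots x_n|$ is invariant and $0\in\ol{\cW z}$. So $F:=\{i:z_i\ne0\}$ is a non-empty proper subset of $\{1,\dots,n\}$. Let $i\in F$ and $j\notin F$. The diagonal element with $k_i=1$, $k_j=-1$ and all other exponents zero shows that $e_i\in E_{-z}$. The transposition of $i$ and $j$ is a reflection, so $z_i(e_j-e_i)\in C_{-z}$. Hence $z_ie_j\in C_{-z}+E_{-z}$. Each non-zero coordinate of $wz$ is a positive multiple of some $z_i$ with $i\in F$, and the assertion follows.
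\end{proof}

\section{A convexity theorem for arbitrary orbits}\label{sec:5}

We now drop the standing assumptions of Sections~\ref{sec:3} and \ref{sec:4}.

\subsection{The tangent cone of an orbit}

If $S$ is finite with components $Q$, and $w=\prod_Qw_Q$ with $w_Q\in\cW_Q$, then
\begin{equation}\label{eq:comp}
v-wv=\sum_Q(v-w_Qv).
\end{equation}

\begin{thm}\label{thm:boundary}
For every linear Coxeter system and every $v\in\pm\ol T$ we have $D_v=C_v+E_v$.
\end{thm}

\begin{proof}
We have to show that $v-\cW v\subseteq C_v+E_v$. Replacing $v$ by $-v$ if necessary, and using Lemma~\ref{lem:lift} and \eqref{eq:comp}, we may assume that $v\in\ol T$, that the system is free, and that $S$ is connected. By Corollary~\ref{cor:HN} we may also assume that $v\notin T$.

If $S$ is of zero type, then $\delta_S(v)=0$ and $v$ is not fixed. By (F4), $\R\cd_S\subseteq E_v$ and $\cW v\subseteq\cW_0v+\R\cd_S$. We conclude with Corollary~\ref{cor:HN} for the finite group $\cW_0$.

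If $S$ is of negative type, we may replace $v$ by the element of its orbit from Proposition~\ref{prop:structure}, since the assertion is $\cW$-equivariant. It then follows from Remark~\ref{rem:reduce} and Propositions~\ref{prop:generic} and \ref{prop:affine}, applied to the components of $J$.
\end{proof}

\begin{thm}[Convexity Theorem]\label{thm:main}
For arbitrary Coxeter data on a real vector space $V$ and every $v\in V$,
\[\cone(v-\cW v)=C_v+H\bigl(\cone(v-\cW v)\bigr).\]
\end{thm}

\begin{proof}
We have to show that $v-wv\in C_v+H(D_v)$ for each $w\in\cW$. Since $w$ involves only finitely many generators, we may assume that $S$ is finite. By Lemma~\ref{lem:lift} and \eqref{eq:comp}, we may assume that we have a free linear Coxeter system with $S$ connected. For $v\in\pm\ol T$ we apply Theorem~\ref{thm:boundary}. Otherwise $S$ is of negative type by (F2) and (F4), and Theorem~\ref{thm:outside} gives $H(D_v)=L$.
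\end{proof}

\begin{cor}\label{cor:extreme}
The point $v$ is an extreme point of $\co(v)$ if and only if $C_v$ is pointed and $\cW v\subseteq v-C_v$. If $\cW$ preserves a symmetric bilinear form with $(\ca_s,\ca_s)>0$ for all $s$, then
\[\cW v\subseteq v-C_v\quad\Longleftrightarrow\quad v\text{ is an extreme point of }\co(v).\]
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:main}. In the second case, $\alpha(v)=2(v,\ca)/(\ca,\ca)$. So $(v,\cdot)$ is positive on $C_v\setminus\{0\}$, and $C_v$ is pointed.
\end{proof}

\begin{rem}
Conditions (C1) and (C2) are symmetric in roots and coroots, so Theorem~\ref{thm:main} also applies to every orbit in $V^*$. It also passes to directed unions. In particular, it holds for the locally finite and locally affine Weyl groups of \cite[\S3]{HN14} and for every linear functional, including those of level zero, which are excluded from the locally affine convexity theorem there.
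\end{rem}

\subsection{The exact range}

An irreducible linear Coxeter system whose group is neither finite nor affine is of negative type. So the following theorem contains the three equivalences stated in the introduction.

\begin{thm}\label{thm:range}
Consider a linear Coxeter system with $S$ connected of negative type. For $v\in\pm\ol T$ the cone $C_v$ is pointed. For every $v\in V$ with $C_v\ne L$ the following assertions hold.
\begin{description}
\item[\rm(i)] If $\cW$ is not affine, then $\cW v\subseteq v-\ol{C_v}$ if and only if $v\in\pm\ol T$.
\item[\rm(ii)] $\cW v\subseteq v-C_v$ if and only if $v\in\pm\ol T$ and $v$ is not exceptional.
\item[\rm(iii)] $\co(v)=\bigcap_{w\in\cW}w(v-C_v)$ if and only if $v\in\pm T$.
\end{description}
\end{thm}

\begin{proof}
If $v\notin\pm\ol T$, then $\co(v)=v+L$ by Theorem~\ref{thm:outside}. Since $C_v\ne L$ implies $\ol{C_v}\ne L$, all three left hand sides fail. So we may assume that $v\in\ol T$.

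Finitely many roots that are positive on $v$ are positive on some open chamber $gK^0$ near $v$. Their coroots then lie in $gC_S$, and $g\delta_S$ is negative on each of them. Hence $C_v$ is pointed. As $E_v\subseteq H(D_v)$, assertion (ii) now follows from Theorem~\ref{thm:boundary}.

(i) We may assume that the system is free, that $v\notin T$, and that $v$ is as in Proposition~\ref{prop:structure}. Let $\lambda\in C_v^\star$. We must show that $\lambda\ge0$ on $v-\cW v$.

We first claim that $\lambda\in\ol{\check T}$. For $J=S$ this is Lemma~\ref{lem:dual}. Otherwise $I\ne S$, since $S$ is connected. Choose $y\in K$ with stabilizer $\cW_I$, so that $C_y=C^I\subseteq C_v$. Lemma~\ref{lem:hull} gives $y-t\cd\in\co(y)$ for all $t>0$. Hence $wy-tw\cd\in y-C_y$ for all $w\in\cW$. Letting $t\to\infty$, we get $\lambda(w\cd)\ge0$, and the claim follows from the dual of Lemma~\ref{lem:Z}(ii).

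Now Lemma~\ref{lem:orth}(i) applies to each subsystem $R$. It shows that $\lambda$ vanishes on $z_R$ and is non-negative on $Z_R$. By \eqref{eq:reduce}, $\lambda\ge0$ on $v-\cW v$.

(iii) For $v\in T$ this is Theorem~\ref{thm:equality}. Suppose that equality holds for some $v\in\ol T\setminus T$. By (ii), $v$ is not exceptional. Neither is its lift $\tilde v$. Indeed, if $\tilde v$ lay strictly between $g^{-1}\tilde v$ and $g\tilde v$, then $e:=g\tilde v-\tilde v\neq0$ would map to $0$ in $V$. All roots would then vanish on $e$, giving $\tilde v+ne=g^n\tilde v\le\tilde v^+$ for all $n\in\Z$, which is absurd.

We now work in the free system and write $v$ for $\tilde v$. It suffices to find a point $x\in v+L$ with $\cW x\subseteq v-C_v$, and a linear combination $\eta$ of the simple roots that is positive on $\cW v$ and vanishes on $x$. These properties survive the map $\pi$, and they contradict the assumed equality.

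Let $v$ be as in Proposition~\ref{prop:structure}, and fix a component $R$ of $J$. Since $E_v=\{0\}$, Proposition~\ref{prop:affine} shows that $\cW_R$ is not affine. Let $G\subseteq Z_R$ be the cone attached to $z_R$. By Lemma~\ref{lem:PF}, no element of $\cW_R$ of infinite order stabilizes $G$. Take $g\in\cW_R$ of infinite order with an eigenvector $\xi\in Z_R$ whose eigenvalue is at least $1$. By Lemma~\ref{lem:G}, $\xi\notin\cW_RG$. Let $\eta\in\check Z_R$ be a limit direction of $(g^n\delta_R)_{n\ge0}$. Then $\eta(\xi)=0$, because $(g^n\delta_R)(\xi)$ is bounded. Lemma~\ref{lem:G} now gives $\eta(wz_R)<0$ for all $w\in\cW_R$.

Put $x:=v+z_R-\xi$, so that $\eta(x)=0$. For $w\in\cW_J$ we have
\[v-wx=(w_R\xi-z_R)+\sum_{R'\ne R}(w_{R'}z_{R'}-z_{R'})\in C_v\]
by Propositions~\ref{prop:generic} and \ref{prop:affine}, since $E_v=\{0\}$. Proposition~\ref{prop:structure}(iii) and (iv) then yield $\cW x\subseteq v-C_v$. On the other hand, $\eta(wv)=-\eta(w_Rz_R)>0$ for $w\in\cW_J$. By \eqref{eq:TJ} we have $-C^I\subseteq T_R$, and $\eta\in T_R^\star$. So $\eta$ is positive on $\cW_Jv-C^I$, which contains $\cW v$.
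\end{proof}

\begin{ex}
Let $\cW$ be a cocompact hyperbolic triangle group in its geometric representation on $V\cong\R^{2,1}$. Then $\pm T$ consists of $0$ and the timelike vectors, and $\pm\ol T$ also contains the lightlike ones. The light cone is strictly convex, so a lightlike $v$ is exceptional exactly if $gv=cv$ for some $g\in\cW$ and some positive $c\ne1$. Hence \eqref{eq:HN} fails for every spacelike vector and on the countably many lightlike eigenlines of hyperbolic elements of $\cW$. It holds everywhere else, and its closed form holds on the whole light cone.
\end{ex}

\begin{prob}
Theorem~\ref{thm:range} does not decide for which $v\notin\pm\ol T$ one has $C_v=L$, in which case its three conclusions hold trivially. There are no such $v$ if $\cW$ preserves a form as in Corollary~\ref{cor:extreme}. Can they be described for non-symmetrizable Cartan matrices?
\end{prob}

\end{document}
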